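\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[mathscr]{eucal}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gv}{G^\vee}
\newcommand{\Tv}{T^\vee}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gv}{\mathfrak g^\vee}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bN}{\mathbf N}
\newcommand{\scA}{\mathscr A}
\newcommand{\scB}{\mathscr B}
\newcommand{\Areg}{\mathscr A_{\mathrm{reg}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
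\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\la}{\lambda}
\newcommand{\tslash}{/\!\!/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Moore--Tachikawa varieties in higher genus]{Moore--Tachikawa varieties in higher genus and Coulomb branches with adjoint matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the hamiltonian reduction which glues two punctures of a Moore--Tachikawa variety to each other. For any complex reductive group, its effect is to replace two copies of the regular sheaf on the affine Grassmannian by the ring object of the adjoint representation. In type $A$ this proves a conjecture of Braverman, Finkelberg and Nakajima: the variety of a genus $g$ surface is the Coulomb branch of a star shaped quiver with $g$ loops. We also determine the whole homology algebra of the derived reduction.

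In addition, we prove that Moore--Tachikawa varieties have symplectic singularities, in every genus and every type.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex connected reductive group with Langlands dual group $\Gv$. Moore and Tachikawa \cite{MT} predicted that a surface of genus $g$ with $b$ punctures gives a holomorphic symplectic variety $W^{g,b}$ with a hamiltonian $(\Gv)^b$-action, and that gluing of punctures corresponds to hamiltonian reduction. In genus zero a construction was found by Ginzburg and Kazhdan \cite{GK}. Braverman, Finkelberg and Nakajima \cite{BFN} express it as
\[
 W^b=\Spec H^*_{G_\cO}(\Gr_G,\scA^b),
\]
where $\scA^b$ is the $b$-th $!$-tensor power of the regular sheaf on the affine Grassmannian $\Gr_G$. They prove that $W^b$ is the Coulomb branch of a star shaped quiver with $b$ legs if $\Gv=\mathrm{SL}(N)$ \cite[Th.~5.1]{BFN}.

In positive genus the gluing rule forces the definition
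\[
 W^{g,b}=W^{b+2g}\tslash(\Gv)^g .
\]
Here the group has stabilizers of positive dimension along the whole zero fiber of the moment map, and it is not clear that this scheme is reduced or irreducible. Mirror symmetry \cite{BTX} suggests that each handle adds a loop at the central vertex of the quiver. This is \cite[Conj.~5.2]{BFN}. It is also conjectured there, for any $G$, that the complex $\scB$ attached to a handle is the complex $\scA_\fg$ defining the Coulomb branch of the adjoint representation.

Our main result is an isomorphism of Poisson schemes
\begin{equation}\label{eq:main}
 W^{g,b}\cong\Spec H^*_{G_\cO}(\Gr_G,\scA^b\otimes^!\scA_{\fg^{\oplus g}})
\end{equation}
for all $G$, $g$ and $b$. We deduce both conjectures from it. As an example, the once punctured torus gives the quotient of the affine closure of $T^*(\Gv/U)$ by the Gelfand--Graev action of the Weyl group.

One point needs care. The definition of $\scB$ involves a tensor product, which can be read as ordinary or derived. The computations in \cite[\S5(x)]{BFN} use the ordinary one, and we prove the conjectures in this sense. We also compute the homology of the derived reduction in every genus, and find that the derived version of $\scB$ is \emph{not} $\scA_\fg$.

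Next we prove that $W^{g,b}$ is a normal variety with symplectic singularities in the sense of \cite{Bea}. In particular it has finitely many symplectic leaves, as Arakawa conjectured in genus zero \cite[Conj.~1]{Ara}.

Let us compare with earlier work. A topological field theory with values in affine Poisson schemes is constructed in \cite{GK,CM}. Finite generation and normality of the right hand side of \eqref{eq:main} follow from a criterion of Ginzburg \cite[\S1.3]{Gin25}; we include proofs, but do not claim them as new. That this right hand side has symplectic singularities is due to Bellamy \cite{Bel} when it is the Coulomb branch of a gauge theory, so for $b=0$ or in type $A$, and to Ginzburg \cite{Gin25} for $b=1$. The case $(g,b)=(1,0)$ of \eqref{eq:main} concerns invariant functions on a commuting scheme. It was proved by Losev for the reduced scheme structure \cite[\S5(xiii)]{BFN}, and reducedness was obtained by Li, Nadler and Yun \cite{LNY} from Langlands duality for affine Hecke categories. For $\Gv=\mathrm{SL}(2)$, Hilbert series of the two sides were computed and compared in \cite{HM,CHMZ}.

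The paper is organized as follows. In \S\ref{sec:costalk} we describe the cohomology of a ring object by its costalks at torus fixed points, and state the two main theorems. In \S\ref{sec:sing} we prove the one on singularities by a residue computation. In \S\ref{sec:handle} we prove the one on gluing: both sides of \eqref{eq:main} are identified with the same subalgebra of the direct sum of costalks. In \S\ref{sec:Sicilian} we deduce the conjectures and give examples.

\subsection*{Notation}
We follow \cite{BFN} for the category $D_G(\Gr)$, $\Gr=\Gr_G$, and for ring objects in it. Let $T\subset G$ be a maximal torus, $\ft$ its Lie algebra, $\WW$ the Weyl group, and $Y\supset Y^+$ the sets of coweights and dominant coweights. We regard $\nu\in Y$ as a point of $\Gr$, with the inclusion $i_\nu$. For $\la\in Y^+$, let $j_\la$ be the inclusion of the orbit $\Gr^\la$, $\IC^\la$ the IC sheaf of its closure, and $V^\la$ the corresponding irreducible $\Gv$-module. Let $L_\nu\subset G$ and $\WW_\nu\subset\WW$ be the centralizer and the stabilizer of $\nu$. We put
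\[
 R=\CC[\ft],\qquad R_\nu=R^{\WW_\nu},\qquad S=\Sym\gv,\qquad
 e_\nu=\prod_{\langle\alpha,\nu\rangle>0}\alpha^{\langle\alpha,\nu\rangle}\in R_\nu,
\]
where $\alpha$ runs over roots of $G$. Thus $e_\nu$ is the Euler class of the tangent space at $\nu$ to its $G_\cO$-orbit.

Let $\ft^\circ\subset\ft$ be the complement of the root hyperplanes. When a representation $\bN$ of $G$ is given, we also remove the kernels of its nonzero weights. A superscript $\circ$ on an $R$-module or an $R$-scheme means the restriction to $\ft^\circ$.

\section{Costalks of ring objects}\label{sec:costalk}

\subsection{Even complexes}
We call $\cF\in D_G(\Gr)$ \emph{even} if there is $\epsilon\in\{0,1\}$ such that each $j_\la^!\cF$ is a direct sum of shifted constant sheaves $\CC[m]$ with $m\equiv\epsilon\dim\Gr^\la\bmod2$. The sheaves $\IC^\la$ are even, and $\otimes^!$ preserves evenness.\footnote{For $\epsilon=1$ some components of $\Gr$ carry classes of odd degree. As usual in the geometric Satake correspondence, we modify the commutativity constraint and drop the Koszul signs. In a tensor product of algebras these signs only affect products of two odd classes, and are removed by rescaling odd classes by $\sqrt{-1}$.} We set
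\begin{gather*}
 A(\cF)=H^*_{G_\cO}(\Gr,\cF),\qquad \HH(\cF)=H^*_T(\Gr,\cF)=R\otimes_{R^\WW}A(\cF),\\
 \cF_\nu=H^*_T(i_\nu^!\cF),\qquad \cF_{[\nu]}=H^*_{L_\nu}(i_\nu^!\cF)=\cF_\nu^{\WW_\nu},\qquad
 \Gamma(\cF)=\bigoplus_{\nu\in Y}\cF_\nu .
\end{gather*}
If $\cF$ is even, $\cF_{[\nu]}$ is free over $R_\nu$, and $\cF_\nu=R\otimes_{R_\nu}\cF_{[\nu]}$.

We enumerate $Y^+=\{\la_1,\la_2,\dots\}$ so that each $\Gr_n=\bigcup_{i\le n}\Gr^{\la_i}$ is closed. Let $A_n(\cF)$ be the $G_\cO$-equivariant cohomology of $\cF$ with support in $\Gr_n$. The following form of the localization theorem is standard, cf.\ \cite[\S5]{BFN2}.

\begin{Lemma}\label{lem:loc}
Let $\cF$, $\cG$ be even.

\textup{(1)} $A(\cF)$ is free over $R^\WW$. The pushforward $\Gamma(\cF)\to\HH(\cF)$ is injective, and $\Gamma(\cF)^\circ=\HH(\cF)^\circ$. Write $x=\sum x_\nu$ with $x_\nu\in\cF_\nu^\circ$ for $x\in\HH(\cF)$. Then $A_n(\cF)$ is the set of $x\in A(\cF)$ with $x_\nu=0$ for all $\nu\notin\Gr_n$. For $\la=\la_n$ we have an exact sequence
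\begin{equation}\label{eq:filt}
 0\to A_{n-1}(\cF)\to A_n(\cF)\xrightarrow{x\mapsto x_\la}e_\la^{-1}\cF_{[\la]}\to0 .
\end{equation}

\textup{(2)} If $\cF$ is a commutative ring object, $\Gamma(\cF)$ is a $Y$-graded subalgebra of $\HH(\cF)$. If it is also equivariant under loop rotation, then $A(\cF)$ and $\Gamma(\cF)$ are Poisson algebras, $\WW$ preserves the bracket, and $\Gamma(\cF)^\WW\subset A(\cF)$ is a Poisson subalgebra.

\textup{(3)} $(\cF\otimes^!\cG)_\nu=\cF_\nu\otimes_R\cG_\nu$. For ring objects, the map $\bigoplus_\nu\cF_\nu\otimes_\CC\cG_\nu\to\Gamma(\cF\otimes^!\cG)$ respects products, and brackets when they are defined.
\end{Lemma}

\begin{proof}
(1) The long exact sequences of the filtration by the $\Gr_n$ break into short ones by parity. The subquotient $H^*_{G_\cO}(\Gr^\la,j_\la^!\cF)$ is the $L_\la$-equivariant stalk of $j_\la^!\cF$ at $\la$. For a constant sheaf on $\Gr^\la$, the map from the costalk to the stalk is multiplication by $e_\la$. Hence the subquotient is $e_\la^{-1}\cF_{[\la]}$, and it becomes $\bigoplus_{\nu\in\WW\la}\cF_\nu^\circ$ after tensoring with $R^\circ$ over $R^\WW$. All assertions follow.

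(2) The product $\cF_\mu\otimes\cF_\nu\to\cF_{\mu+\nu}$ is the pushforward from the fixed point $(\mu,\nu)$ of $\Gr\tilde\times\Gr$, followed by the multiplication of $\cF$ \cite[\S2(vi)]{BFN}. For $u\in\cF_\mu$ and $y\in A(\cF)$, the twisted product of $u$ and $y$ is the pushforward of $u\otimes y$ from the fiber of $\Gr\tilde\times\Gr$ over $\mu$. If $y\in\Gamma(\cF)^\WW$, their product in $\HH(\cF)$ is therefore $\sum_\nu uy_\nu$. As $\Gamma(\cF)^\WW$ spans $\Gamma(\cF)^\circ$ over $R^\circ$, we get the first assertion. The computation of $uy$ is also valid with loop rotation. The brackets are first order commutators in the resulting flat deformations, so we get the second assertion.

(3) Apply the K\"unneth formula to the $!$-restriction of $\cF\boxtimes\cG$ along $\Gr_T\to\Gr_G\to\Gr_{G\times G}$, which also factors through $\Gr_{T\times T}$.
\end{proof}

Let $\cP$ be a direct sum of IC sheaves. The stalk $\widehat\cP_\nu=H^*_T(i_\nu^*\cP)$ is free over $R$ by parity, and the natural map $\cP_\nu\to\widehat\cP_\nu$ is an isomorphism over $\ft^\circ$. We thus have $\cP_\nu\subset\widehat\cP_\nu\subset\cP_\nu^\circ$.

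\begin{Lemma}\label{lem:stalk}
\textup{(1)} $\widehat\cP_\nu=\{y_\nu\mid y\in\HH(\cP)\}$, and $\cP_\nu$ is a direct summand of the $R$-module $\HH(\cP)$.

\textup{(2)} If $\cF$ is even and $x\in\HH(\cP\otimes^!\cF)$, then $x_\nu\in\widehat\cP_\nu\otimes_R\cF_\nu$.
\end{Lemma}

\begin{proof}
(1) We may assume $\cP=\IC^\la$. The restriction $H^*(\Gr,\cP)\to H^*(i_\nu^*\cP)$ is surjective \cite{Gin91}. Indeed, $\nu$ has an open neighborhood $V$ contracted to it by a one parameter subgroup. So $H^k(V,\cP)=H^k(i_\nu^*\cP)$ is pure, of weight smaller than all weights of $H^{k+1}_{\Gr\setminus V}(\Gr,\cP)$. By the graded Nakayama lemma, $\HH(\cP)\to\widehat\cP_\nu$ is surjective. This map is $y\mapsto y_\nu$. Its Verdier dual $\cP_\nu\to\HH(\cP)$ is then a split injection.

(2) Tensor the adjunction morphism $\cP\to i_{\nu*}i_\nu^*\cP$ with $\cF$ and take cohomology. We get a map $\HH(\cP\otimes^!\cF)\to\widehat\cP_\nu\otimes_R\cF_\nu$. It is $x\mapsto x_\nu$ on $\Gamma(\cP\otimes^!\cF)$, hence everywhere.
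\end{proof}

\subsection{The ring object of a representation}
Let $\bN$ be a finite dimensional representation of $G$. Let $\cR=\{([\gamma],s)\in\Gr\times\bN_\cO\mid s\in\gamma\bN_\cO\}$, with the projection $\pi$ to $\Gr$. Then $\scA_\bN=\pi_*\omega_\cR[-2\dim\bN_\cO]$ is a commutative ring object, and $\scA_\bN\otimes^!\scA_{\bN'}=\scA_{\bN\oplus\bN'}$ \cite[\S2]{BFN}. It is even, as $\cR$ is a vector bundle over each orbit. The Coulomb branch $\Spec A(\scA_\bN)$ is an irreducible normal variety \cite[Cor.~5.22, Prop.~6.12]{BFN2}.

The costalk $(\scA_\bN)_\nu$ is freely generated by the fundamental class $r^\nu$ of $\pi^{-1}(\nu)$. By \cite[\S4]{BFN2} we have a $\WW$-equivariant embedding of graded Poisson algebras
\begin{equation}\label{eq:z}
 \Gamma(\scA_\bN)\hookrightarrow\Gamma(\omega_\Gr)=\CC[T^*\Tv]=\bigoplus_\nu Ra^\nu,\qquad
 r^\nu\mapsto n_\nu a^\nu,\quad n_\nu=\prod_{\langle\chi,\nu\rangle<0}\chi^{-\langle\chi,\nu\rangle}.
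\end{equation}
Here $\chi$ runs over the weights of $\bN$ with multiplicities, and $a^\nu$ is $\nu$ viewed as a character of $\Tv$. For $\bN=\fg$ we have $n_\nu=\pm e_\nu$.

\subsection{The regular sheaf}
Let $\Areg=\bigoplus_\la\IC^\la\otimes(V^\la)^*$. It carries an action of $\Gv$, and $S\cong\Ext^*(\IC^0,\Areg)$ acts on it by multiplication. We write
\[
 \cD=\Gamma(\Areg)=\bigoplus\cD_\nu,\qquad C_\la=(\Areg)_{[\la]},\qquad \widehat C_\la=H^*_{L_\la}(i_\la^*\Areg).
\]
Let $U\subset\Gv$ be a maximal unipotent subgroup normalized by $\Tv$, and $X=T^*(\Gv/U)$. We use the following known results.

\begin{itemize}
\item[(R1)] $\cD\cong\CC[X]$ as Poisson algebras with $\Gv$-action. The $Y$-grading comes from the right $\Tv$-action, and $R$ and $S$ act through the moment maps for $\Tv$ and $\Gv$. The $\WW$-action is the Gelfand--Graev action. This algebra is finitely generated. See \cite[\S1.5, \S1.7, Lemma~3.6.2]{GR}.
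\item[(R2)] $\Spec A(\Areg)=\Gv\times\Sigma$, where $\Sigma\subset(\gv)^*$ is a Kostant slice, identified with $\ft/\WW$. The group acts by left translation, with the moment map $(h,s)\mapsto\Ad_hs$. See \cite{BF} and \cite[Cor.~5.19]{BFN}.
\item[(R3)] $M_\la:=A(\Areg\otimes^!\IC^\la)$ is the free equivariant $S$-module $S\otimes(V^\la)^*$. See \cite{BF} and \cite[Lemma~5.13(c)]{BFN}.
\end{itemize}
The normalization of $S\cong\Ext^*(\IC^0,\Areg)$ plays no role. Two choices differ by an automorphism of the $\Gv$-module $\gv$, which takes Kostant slices to Kostant slices and commutes with the involution $\theta$ below.

\begin{Theorem}\label{thm:sing}
For any $b\ge0$ and any representation $\bN$, the Poisson scheme $\Spec A(\scA^b\otimes^!\scA_\bN)$ is an irreducible normal affine variety of dimension $b\dim G-(b-2)\dim T$. It has symplectic singularities.
\end{Theorem}

The proof is given in \S\ref{sec:sing}.

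\subsection{Gluing two punctures}
Fix a Chevalley involution $\theta$ of $\Gv$, so $\theta(a)=a^{-1}$ for $a\in\Tv$. Gluing is the reduction with respect to the twisted diagonal $\{(h,\theta h)\}\subset\Gv\times\Gv$; see \cite{Bie} and the erratum to \cite{BFN}. For a $\Gv\times\Gv$-equivariant $S\otimes S$-module $M$, let
\[
 \sK(M)=(M\otimes\Lambda^\bullet\gv)^{\Gv}
\]
be the invariant part, under the twisted diagonal, of the Koszul complex of the elements $\xi\otimes1+1\otimes\theta\xi$ ($\xi\in\gv$). It is an exact functor of $M$. If $M$ has $g$ such pairs of structures, we apply $\sK$ to each pair and get $\sK^g(M)$.

When $M$ is an algebra, $H_0\sK^g(M)$ is the coordinate ring of the scheme theoretic hamiltonian reduction, and $\sK^g(M)$ is that of the derived reduction. In particular $\CC[W^{g,b}]=H_0\sK^g(A(\scA^{2g}\otimes^!\scA^b))$.

Let $\Omega_B$ be the algebra of all differential forms of a smooth algebra $B$, graded by the degree of forms, with zero differential. Its tensor powers are taken over $B$.

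\begin{Theorem}\label{thm:handle}
Let $\cF$ be an even commutative ring object, and $g\ge1$.

\textup{(1)} There is an isomorphism of algebras, natural in $\cF$,
\[
 H_\bullet\sK^g\bigl(A(\scA^{2g}\otimes^!\cF)\bigr)\cong
 \Bigl(\bigoplus_{\nu\in Y}e_\nu^{g-1}\cF_\nu\otimes_{R_\nu}\Omega_{R_\nu}^{\otimes g}\Bigr)^{\WW}.
\]
The right hand side is a subalgebra of $\Gamma(\cF)\otimes_R\Omega_R^{\otimes g}$, and the homological degree is the degree of forms.

\textup{(2)} There is an isomorphism of graded algebras, natural in $\cF$,
\[
 H_0\sK^g\bigl(A(\scA^{2g}\otimes^!\cF)\bigr)\cong A(\scA_{\fg^{\oplus g}}\otimes^!\cF).
\]

\textup{(3)} For $\cF=\scA^b\otimes^!\scA_\bN$, the isomorphism in \textup{(2)} is Poisson.
\end{Theorem}

The proof is given in \S\ref{sec:handle}. By naturality, the isomorphism in (3) respects the $(\Gv)^b$-actions and their moment maps.

\section{Proof of Theorem \ref{thm:sing}}\label{sec:sing}

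In this section $\cF=\scA^b\otimes^!\scA_\bN$, $A=A(\cF)$, $\Gamma=\Gamma(\cF)$ and $\cM=\Spec A$.

\subsection{The generic part}
Let $T_b$ be the kernel of the multiplication $(\Tv)^{b+1}\to\Tv$. We put
\[
 Q_b=\bigl((\Gv/U)^b\times\Tv\bigr)/T_b,\qquad X_b=T^*Q_b .
\]
Thus $Q_b$ is a $\Tv$-torsor over $\mathrm{Fl}^b$, where $\mathrm{Fl}$ is the flag variety of $\Gv$, and $X_b$ is the reduction of $X^b\times T^*\Tv$ by $T_b$. By Lemma~\ref{lem:loc}(3), \eqref{eq:z} and (R1), $\Gamma$ is a Poisson subalgebra of $\CC[X_b]$.

Since $X^\circ=\Gv\times\ft^\circ$, we have
\[
 \Spec\Gamma^\circ=X_b^\circ=\bigl((\Gv)^b\times\Tv\bigr)/T_b\times\ft^\circ .
\]
On this open subset the Liouville form of $X_b$ is
\begin{equation}\label{eq:liouville}
 \vartheta=\sum_{k=1}^b\langle t,h_k^{-1}dh_k\rangle+\langle t,a^{-1}da\rangle .
\end{equation}
By Lemma~\ref{lem:loc}, $A$ is a domain, and $\cM$ contains the smooth symplectic variety $X_b^\circ/\WW$ as a dense open subset. It has the stated dimension.

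\subsection{Finite generation and normality}
The results of this subsection also follow from \cite{Gin25}. The filtration argument comes from \cite[\S6]{BFN2}.

The algebra $\Gamma$ is the algebra of torus invariants in $\cD^{\otimes_Rb}\otimes_R\Gamma(\scA_\bN)$, so it is finitely generated. So is $\Gamma_+=\bigoplus_{\la\in Y^+}\cF_\la$, as $Y^+$ is a finitely generated monoid. Consider the subalgebra $\Gamma'=\bigoplus_{\la\in Y^+}\cF_{[\la]}$. Since $\Gamma_+=R\,\Gamma'$ is a finite $\Gamma'$-module, $\Gamma'$ is finitely generated by the Artin--Tate lemma. As $e_{\la+\mu}=e_\la e_\mu$ for dominant $\la$, $\mu$, the same holds for $\bigoplus_{\la\in Y^+}e_\la^{-1}\cF_{[\la]}$.

Take homogeneous generators of the last algebra. By \eqref{eq:filt}, a generator of degree $\la$ is $x_\la$ for some $x\in A$ supported on the closure of $\Gr^\la$. If $x$, $y$ are supported on the closures of $\Gr^\la$, $\Gr^\mu$, then $xy$ is supported on that of $\Gr^{\la+\mu}$, and $(xy)_{\la+\mu}=x_\la y_\mu$. By induction on $n$, the subalgebra generated by these lifts contains every $A_n(\cF)$. Hence $A$ is finitely generated.

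We prove normality by induction on $b$, the case $b=0$ being known. Suppose that $A$ is normal, and let $A'=A(\Areg\otimes^!\cF)$. The pushforward along the diagonal maps $A'$ to the normal domain
\[
 \widetilde A=A(\Areg)\otimes_{R^\WW}A=\CC[\Gv]\otimes A .
\]
Over $\ft^\circ$ this map is the inclusion $\bigoplus_\nu\cD_\nu^\circ\otimes_R\cF_\nu\subset\bigoplus_{\mu,\nu}\cD_\mu^\circ\otimes_R\cF_\nu$, so it is an embedding of algebras.

An element $x$ of the normalization of $A'$ lies both in $\widetilde A$ and in $(\bigoplus_\nu\cD_\nu^\circ\otimes_R\cF_\nu)^\WW$. Suppose $x\in A(\Areg)\otimes_{R^\WW}A_n(\cF)$, and let $\la=\la_n$. By \eqref{eq:filt} we have $x_\la\in\HH(\Areg)\otimes_Re_\la^{-1}\cF_\la$. Since $\cD_\la$ is a direct summand of $\HH(\Areg)$, we get $x_\la\in e_\la^{-1}\cD_\la\otimes_R\cF_\la$. It is $\WW_\la$-invariant, so it equals $y_\la$ for some $y\in A_n(\Areg\otimes^!\cF)$. Then $x-y\in A(\Areg)\otimes_{R^\WW}A_{n-1}(\cF)$. Induction on $n$ gives $x\in A'$.

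\subsection{Poles of the Liouville form}

\begin{Lemma}\label{lem:unit}
For $\nu\in Y$, the span $\cF_\nu\cF_{-\nu}\subset\cF_0$ contains $n_\nu n_{-\nu}e_\nu^k$ for some $k$.
\end{Lemma}

\begin{proof}
It is enough to show that $\cD_\nu\cD_{-\nu}$ contains a power of $e_\nu$. By the $\WW$-action we may assume that $\nu$ is dominant. Let $L^\vee\subset\Gv$ be the Levi subgroup dual to $L_\nu$, so that $\nu$ is a character of $L^\vee$. Write $X=\Gv\times^U\mathfrak b$ with the Borel subalgebra $\mathfrak b$. Over $\{e_\nu\ne0\}$, any element of $\mathfrak b$ is conjugate into $\mathfrak b\cap\operatorname{Lie}L^\vee$ by a unique element of the unipotent radical of the parabolic subgroup $L^\vee U$. Hence this part of $X$ maps to $\Gv/(U\cap L^\vee)$, and further to $\Gv/[L^\vee,L^\vee]$, compatibly with the right $\Tv$-actions.

Since $\Gv/L^\vee$ is affine, $1$ is a sum of products of sections of the two line bundles on it given by $\pm\nu$. We pull this identity back and clear denominators.
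\end{proof}

\begin{Proposition}\label{prop:pole}
Let $V$ be a smooth connected variety, and $f\colon V\to\Spec\Gamma$ a morphism whose image meets $X_b^\circ$. Then the rational form $f^*\vartheta$ is regular on $V$.
\end{Proposition}

\begin{proof}
Let $O$ be the local ring of a prime divisor of $V$, with the fraction field $K$, valuation $v$ and a uniformizer $\varpi$. We have a $K$-point of $X_b$ at which all elements of $\Gamma$ take values in $O$.

The quotient $X_b/\Tv$ is closed in $\mathrm{Fl}^b\times((\gv)^*)^b\times\ft$, and the coordinates on the last two factors belong to $\Gamma$. Hence the image of our point in $X_b/\Tv$ extends to an $O$-point. Trivialize $Q_b$ over an open set $P\subset\mathrm{Fl}^b$ containing the image of $\Spec O$. Then
\[
 X_b|_P=T^*P\times\ft\times\Tv,\qquad \vartheta=\vartheta_P+\langle t,a^{-1}da\rangle,
\]
where $\vartheta_P$ is the Liouville form of $T^*P$. The first two coordinates of our point are defined over $O$. The last is $a=\xi(\varpi)a_0$, with $a_0\in\Tv(O)$ and a cocharacter $\xi\in\ft^*$ of $\Tv$. Therefore
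\[
 f^*\vartheta=\langle\xi,t\rangle\,\frac{d\varpi}{\varpi}+(\text{a regular form}).
\]
It remains to prove $\langle\xi,\bar t\rangle=0$, where $\bar t$ is $t$ modulo $\varpi$.

Let $\mathfrak z\subset\ft$ be the common kernel of those roots and weights of $\bN$ which vanish at $\bar t$. It contains $\bar t$ and is spanned by coweights. Take $\nu\in Y\cap\mathfrak z$. No linear factor of $n_\nu n_{-\nu}e_\nu$ vanishes on $\nu$, so none vanishes at $\bar t$. By Lemma~\ref{lem:unit}, there are $\phi\in\cF_\nu$ and $\psi\in\cF_{-\nu}$ with $v(\phi\psi)=0$. Write $\phi=a^\nu\phi_0$ and $\psi=a^{-\nu}\psi_0$ with regular functions $\phi_0$, $\psi_0$ on $T^*P\times\ft$. All of $\phi$, $\psi$, $\phi_0$, $\psi_0$ have nonnegative valuation, and $\phi\psi=\phi_0\psi_0$ is a unit. So all four are units, and $\langle\xi,\nu\rangle=v(a^\nu)=0$. Thus $\xi$ vanishes on $\mathfrak z$.
\end{proof}

\subsection{Completion of the proof}
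We pass from $\Gamma$ to $A$ as in \cite{Bel}. Let $V\to\cM$ be a resolution of singularities, and $V'$ the normalization of $V$ in the function field of $X_b$. Since $\Gamma$ is integral over $\Gamma^\WW\subset A$, we have a morphism $V'\to\Spec\Gamma$. By Proposition~\ref{prop:pole}, $d\vartheta$ is regular on the smooth locus of $V'$. It is the pull-back of the symplectic form $\omega$ of $X_b^\circ/\WW$. Taking the trace along the finite morphism $V'\to V$, we see that $\omega$ is regular on $V$.

In particular $\omega$ is regular on the smooth locus of $\cM$. Its inverse is the Poisson bivector, which is regular as well. So $\omega$ is nondegenerate there, and Theorem~\ref{thm:sing} is proved.

\begin{Remark}
For $\Gamma=\cD$, Proposition~\ref{prop:pole} also recovers Gannon's theorem that $\Spec\CC[X]$ has symplectic singularities \cite{Gan}.
\end{Remark}

\section{Proof of Theorem \ref{thm:handle}}\label{sec:handle}

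\subsection{A pairing on the cohomology of the regular sheaf}\label{subsec:pairing}
The map $-\theta$ on $(\gv)^*$ is the identity on $\ft$, hence on the coadjoint quotient. It takes $\Sigma$ to another Kostant slice. So there is $h_0\in\Gv$ with $-\theta s=\Ad_{h_0}s$ for all $s\in\Sigma$.

By (R2) we have $\HH(\Areg)=\CC[\Gv\times\ft]$. The two sections $t\mapsto(h_0,t)$ and $t\mapsto(1,t)$ define a $\WW$-equivariant $R$-algebra homomorphism
\[
 p\colon\HH(\Areg)\otimes_R\HH(\Areg)\to R .
\]
By the choice of $h_0$, it kills $\xi\otimes1+1\otimes\theta\xi$ for $\xi\in\gv$. We extend it to $p\colon\cD^\circ\otimes_R\cD^\circ\to R^\circ$.

Since $\cD\subset\HH(\Areg)$, the two sections also give morphisms $\sigma_1,\sigma_2\colon\ft\to\Spec\cD$. Over $\ft^\circ$ we write $\sigma_i(t)=(h_i(t),t)$ in the coordinates $X^\circ=\Gv\times\ft^\circ$. In these coordinates the moment map is $\Ad_ht$, so that $\Ad_{h_1}t=\Ad_{\theta h_2}t$. Hence
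\begin{equation}\label{eq:c}
 h_1=\theta(h_2)\,c\qquad\text{for a morphism }c\colon\ft^\circ\to\Tv .
\end{equation}

The twisted diagonal has no invariants in $(V^\kappa)^*\otimes(V^{\kappa'})^*$ unless $\kappa=\kappa'$. In this case they are spanned by a nondegenerate bilinear form $u_\kappa$ on $V^\kappa$. We put
\[
 p_\kappa(y,y')=p(y\otimes y'\otimes u_\kappa),\qquad y,y'\in\HH(\IC^\kappa)^\circ .
\]
Let $v_\kappa$ be a generator of the free rank one module $(\IC^\kappa)_{[\kappa]}$. It has degree $\dim\Gr^\kappa$.

\begin{Lemma}\label{lem:pairing}
\textup{(1)} $p$ maps $(\widehat C_\la\otimes C_\la)^{\Gv}$ to $R_\la$.

\textup{(2)} $p_\la(v_\la,v_\la)$ is a nonzero scalar multiple of $e_\la$.
\end{Lemma}

\begin{proof}
We first show that $(\IC^\kappa)_\mu$ and $(\IC^\kappa)_\nu$ are orthogonal under $p_\kappa$ if $\mu\ne\nu$. Let $f\in(\cD_\mu\otimes_R\cD_\nu)^{\Gv}$, $t\in\ft^\circ$ and $a\in\Tv$. By \eqref{eq:c}, the element $h_1ah_1^{-1}$ of the twisted diagonal takes $(h_1,h_2)$ to $(h_1a,h_2a^{-1})$. Therefore $f(h_1,h_2,t)=a^{\mu-\nu}f(h_1,h_2,t)$, and $p(f)=0$.

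Consequently
\[
 p_\kappa(y_\la,y')=p_\kappa(y,y')\in R\qquad\text{for }y\in\HH(\IC^\kappa),\ y'\in(\IC^\kappa)_\la .
\]
Now (1) follows from Lemma~\ref{lem:stalk}(1) and the $\WW_\la$-equivariance.

By the Peter--Weyl theorem, $\HH(\IC^\la)=V^\la\otimes R$ and $p_\la(y,y')=u_\la(h_0y,y')$. So $p_\la$ is a perfect pairing on $\HH(\IC^\la)$. As $Rv_\la$ is a direct summand, $p_\la(y_\la,v_\la)=p_\la(y,v_\la)$ runs over the whole $R$ when $y$ runs over $\HH(\IC^\la)$. Here $y_\la$ runs over the stalk of $\IC^\la$ at $\la$, which is $Re_\la^{-1}v_\la$. This proves (2).
\end{proof}

\subsection{Orthogonality}
The next lemma lifts the orthogonality of Hall--Littlewood polynomials. It is a variant of the quasi-exceptionality of Andersen--Jantzen sheaves \cite{Bez}.

\begin{Lemma}\label{lem:orth}
Let $\la,\mu\in Y^+$. The complex $\sK(C_\la\otimes_\CC C_\mu)$ is acyclic if $\la\ne\mu$, and $p$ induces a quasi-isomorphism $\sK(C_\la\otimes_\CC C_\la)\to e_\la R_\la$ preserving the cohomological grading.
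\end{Lemma}

\begin{proof}
Apply \eqref{eq:filt} to $\Areg\otimes^!\IC^\la$. We get a surjection $M_\la\to C_\la$ of equivariant $S$-modules. Its kernel is a finite successive extension of modules $C_\kappa$ with $\kappa<\la$, up to degree shifts. By (R3), $\sK(M_\la\otimes C_\mu)$ has homology only in degree $0$, where it is
\begin{equation}\label{eq:free}
 \bigl((V^\la)^*\otimes C_\mu\bigr)^{\Gv}=(\IC^\la)_{[\mu]}\otimes u_\la .
\end{equation}
This vanishes unless $\mu\le\la$. By induction on $\la$, the complex $\sK(C_\la\otimes C_\mu)$ is acyclic unless $\mu\le\la$. As $\theta$ is an involution, we can exchange the two factors. The first assertion follows.

It now follows that $\sK(M_\la\otimes C_\la)\to\sK(C_\la\otimes C_\la)$ is a quasi-isomorphism. The subspace $(V^\la)^*\subset M_\la$ generates $C_\la$, so it maps to the lowest degree part $v_\la\otimes(V^\la)^*$ of its isotypic component. By \eqref{eq:free}, the homology is freely generated over the second copy of $R_\la$ by $v_\la\otimes v_\la\otimes u_\la$. This element has the same degree as $e_\la$, and we conclude by Lemma~\ref{lem:pairing}(2).
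\end{proof}

\subsection{A trace map}
In \eqref{eq:filt} the modules $C_\la$ are tensored over $R_\la$, not over $\CC$. The difference is measured by Hochschild homology, for which we refer to \cite{Lod}.

Let $B$ be a smooth commutative algebra. Let $M$, $M'$ be flat $B$-modules with $B$-linear structures of equivariant $S$-modules. Let $I$ be a free $B$-module of rank one, and $q\colon H_0\sK(M\otimes_\CC M')\to I$ a map which is linear for both actions of $B$. Writing $\sC(B,-)$ for the Hochschild complex, we have
\begin{equation}\label{eq:zigzag}
 \sK(M\otimes_BM')\xleftarrow{\ \sim\ }\sC\bigl(B,\sK(M\otimes_\CC M')\bigr)
 \xrightarrow{\ q\ }\sC(B,I)\xrightarrow{\ \sim\ }I\otimes_B\Omega_B .
\end{equation}
The first arrow is a quasi-isomorphism, because $\sC(B,M\otimes_\CC M')$ computes $\Tor^B(M,M')$ and $\sK$ is exact. The last one is the Hochschild--Kostant--Rosenberg quasi-isomorphism $x\otimes b_1\otimes\dots\otimes b_k\mapsto x\,db_1\cdots db_k/k!$.

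Let $B$ act through $M$. Then all terms of \eqref{eq:zigzag} are complexes of flat $B$-modules in nonnegative homological degrees, so tensor products over $B$ preserve quasi-isomorphisms between them. Given $g$ such data $(M_k,M'_k,I_k,q_k)$ and a flat $B$-module $F$, we obtain
\begin{equation}\label{eq:trace}
 \tr\colon H_\bullet\sK^g\Bigl(\bigotimes_k(M_k\otimes M_k')\otimes F\Bigr)\to
 \Bigl(\bigotimes_kI_k\Bigr)\otimes F\otimes\Omega_B^{\otimes g},
\end{equation}
with all tensor products over $B$. This map is natural in all the data, including $B$. It is an isomorphism if every $q_k$ gives a quasi-isomorphism $\sK(M_k\otimes_\CC M'_k)\to I_k$.

\subsection{Homology of the reduction}
We prove Theorem~\ref{thm:handle}(1). Put $A=A(\scA^{2g}\otimes^!\cF)$, and define $A_n$ likewise. Apply \eqref{eq:trace} with
\[
 B=I_k=R^\circ,\qquad M_k=M'_k=\cD_\nu^\circ,\qquad q_k=p,\qquad F=\cF_\nu^\circ,
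\]
and compose with $x\mapsto x_\nu$. Summing over $\nu$, we get
\[
 \tau=(\tau_\nu)\colon H_\bullet\sK^g(A)\to\Bigl(\bigoplus_\nu\cF_\nu^\circ\otimes_{R^\circ}\Omega_{R^\circ}^{\otimes g}\Bigr)^\WW .
\]
This is an algebra homomorphism. Indeed $p$ is multiplicative, so the direct sum over $\nu$ of the diagrams \eqref{eq:zigzag} is a diagram of $Y$-graded commutative dg-algebras, where Hochschild complexes carry the shuffle product.

An invariant element is determined by its dominant components. Hence we must show that $(\tau_\la)_{\la\in Y^+}$ is an isomorphism onto the direct sum of the spaces
\[
 E_\la=e_\la^{g-1}\cF_{[\la]}\otimes_{R_\la}\Omega_{R_\la}^{\otimes g}.
\]

\emph{Step 1: the image of $\tau_\la$ lies in $E_\la$.} Lemma~\ref{lem:stalk}(2), applied to the first copy of $\Areg$, shows that for any $x\in A$ we have
\[
 x_\la\in(\widehat C_\la\otimes C_\la)\otimes(C_\la\otimes C_\la)^{\otimes(g-1)}\otimes\cF_{[\la]},
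\]
with tensor products over $R_\la$. By naturality, $\tau_\la$ factors through the map \eqref{eq:trace} for these modules over $B=R_\la$. We can take $I_1=R_\la$ by Lemma~\ref{lem:pairing}(1), and $I_k=e_\la R_\la$ for $k>1$ by Lemma~\ref{lem:orth}. The target is then $E_\la$.

\emph{Step 2: the associated graded.} Let $\la=\la_n$. The map $x\mapsto x_\la$ identifies $A_n/A_{n-1}$ with $(C_\la\otimes C_\la)^{\otimes g}\otimes e_\la^{-1}\cF_{[\la]}$. By Lemma~\ref{lem:orth}, the map \eqref{eq:trace} for these modules, with all $I_k=e_\la R_\la$, is an isomorphism
\[
 H_\bullet\sK^g(A_n/A_{n-1})\xrightarrow{\ \sim\ }E_\la .
\]

\emph{Step 3: induction.} By Step 1 and Lemma~\ref{lem:loc}(1), $\tau$ induces a map $H_\bullet\sK^g(A_n)\to\bigoplus_{i\le n}E_{\la_i}$. Suppose that it is bijective for $n-1$. Then $H_\bullet\sK^g(A_{n-1})\to H_\bullet\sK^g(A_n)$ is injective, since its composite with $\tau$ is. So the long exact sequence for $A_{n-1}\subset A_n$ breaks into short ones. Step 2 and the five lemma give bijectivity for $n$. Passing to the limit, we obtain (1).

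In homological degree zero we have
\begin{equation}\label{eq:H0}
 \tau\colon H_0\sK^g(A)\xrightarrow{\ \sim\ }\Bigl(\bigoplus_\nu e_\nu^{g-1}\cF_\nu\Bigr)^\WW,\qquad
 \tau_\nu(x)=(p^{\otimes g}\otimes1)(x_\nu).
\end{equation}
It preserves the cohomological grading by Lemma~\ref{lem:orth}.

\subsection{The adjoint representation}
Let $\scA_{\fg,n}$ be the $!$-restriction of $\scA_\fg$ to $\Gr_n$.

\begin{Lemma}\label{lem:zeta}
For a coweight $\nu\in\Gr_n$, there is a morphism $\zeta_\nu\colon\scA_{\fg,n}\to i_{\nu*}\CC$ in the $T$-equivariant derived category, which acts on costalks at $\nu$ by $r^\nu\mapsto e_\nu$.
\end{Lemma}

\begin{proof}
Choose $d$ with $z^d\fg_\cO\subset\Ad_\gamma\fg_\cO$ for all $[\gamma]\in\Gr_n$. Put $\fg_d=\fg_\cO/z^d\fg_\cO$ and
\[
 \cR'=\{([\gamma],s)\in\Gr_n\times\fg_d\mid s\in\Ad_\gamma\fg_\cO\}.
\]
Then $\scA_{\fg,n}=\pi_*\omega_{\cR'}[-2\dim\fg_d]$. Indeed, the approximation of $\cR$ used in \cite[\S2]{BFN2} is the quotient by $z^{d'}\Ad_\gamma\fg_\cO$ for large $d'$. It is an affine bundle over $\cR'$, of rank $(d'-d)\dim\fg$ since $\det\Ad_\gamma=1$.

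Fix a regular element $s\in\ft\subset\fg_d$. It is fixed by $T$. The fiber $\cR'_s$ of $\cR'$ over $s$ is the zero set of the vector field $s$ on $\Gr_n$, which is the finite set $Y\cap\Gr_n$. Restriction to $\Gr_n\times\{s\}$ gives a morphism $\omega_{\Gr_n\times\fg_d}[-2\dim\fg_d]\to\omega_{\Gr_n\times\{s\}}$. We $!$-restrict it to $\cR'$ and push forward, to get
\[
 \scA_{\fg,n}\to\pi_*\omega_{\cR'_s}=\bigoplus_{\nu}i_{\nu*}\CC .
\]
Let $\zeta_\nu$ be its $\nu$-component. On the costalk, it pushes the fundamental class of $(\fg_\cO\cap\Ad_{z^\nu}\fg_\cO)/z^d\fg_\cO$ to $\fg_d$ and restricts it to $s$. The result is the Euler class of $\fg_\cO/(\fg_\cO\cap\Ad_{z^\nu}\fg_\cO)$, which is $e_\nu$.
\end{proof}

For $\cG=\scA_\bN$ the following is a case of Teleman's abelianization theorem \cite[Appendix]{Tel}.

\begin{Proposition}\label{prop:ab}
For an even commutative ring object $\cG$, the map \eqref{eq:z} induces an isomorphism $A(\scA_\fg\otimes^!\cG)\cong\Gamma(\cG)^\WW$.
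\end{Proposition}

\begin{proof}
It induces an embedding of algebras $A(\scA_\fg\otimes^!\cG)\to(\Gamma(\cG)^\circ)^\WW$, sending $x=\sum r^\nu\otimes y_\nu$ to $\sum\pm e_\nu y_\nu$. Suppose that $x$ is supported on $\Gr_n$. The morphism $\zeta_\nu\otimes^!\mathrm{id}_\cG$ sends $x$ to an element of $\cG_\nu$, and this element is $e_\nu y_\nu$ by localization. So the image lies in $\Gamma(\cG)^\WW=\bigoplus_{\la\in Y^+}\cG_{[\la]}$. The subquotient $e_\la^{-1}r^\la\otimes\cG_{[\la]}$ in \eqref{eq:filt} maps onto $\cG_{[\la]}$. Surjectivity follows by induction on $n$.
\end{proof}

Take $\cG=\scA_{\fg^{\oplus(g-1)}}\otimes^!\cF$. By \eqref{eq:z} we have $\Gamma(\cG)\cong\bigoplus_\nu e_\nu^{g-1}\cF_\nu$. Comparing with \eqref{eq:H0}, we get Theorem~\ref{thm:handle}(2).

\subsection{Poisson brackets}
Let $\cF=\scA^b\otimes^!\scA_\bN$. Since \eqref{eq:z} is Poisson, it remains to check that \eqref{eq:H0} is. It is the pull-back by the morphism $\iota\colon X_b^\circ\to X^\circ_{b+2g}$ which inserts $g$ copies of the pair $(h_1(t),h_2(t))$. By \eqref{eq:liouville} and \eqref{eq:c},
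\[
 \iota^*\vartheta=\vartheta+g\eta,\qquad \eta=\sigma_1^*\vartheta+\sigma_2^*\vartheta=\langle t,c^{-1}dc\rangle .
\]
Proposition~\ref{prop:pole}, applied to $\sigma_i\colon\ft\to\Spec\cD$, shows that $\eta$ is regular on $\ft$. The coordinates of $c$ are units of $R^\circ$, that is, Laurent monomials in linear forms. Hence $\eta$ has weight one under dilations of $\ft$. So it has constant coefficients and is closed. Thus $\iota$ is compatible with the symplectic forms.

Let $Z\subset X^\circ_{b+2g}$ be the zero set of the moment map for $(\Gv)^g$. It is the smooth subvariety where $\theta(h')^{-1}h\in\Tv$ for each glued pair $(h,h')$. It is swept out by the $(\Gv)^g$-orbits through $\iota(X_b^\circ)$. The hamiltonian vector field of an invariant function $f$ is tangent to $Z$. So at $\iota(m)$, for general $m$, it is the sum of a vector $\iota_*w$ and a vector tangent to the orbit. The latter is symplectically orthogonal to $Z$. Hence $w$ is the hamiltonian vector of $\iota^*f$, and $\iota^*\{f,f'\}=\{\iota^*f,\iota^*f'\}$ for invariant $f$, $f'$. This completes the proof of Theorem~\ref{thm:handle}.

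\section{Sicilian theories of higher genus}\label{sec:Sicilian}

\subsection{General surfaces}

\begin{Theorem}\label{thm:MT}
For any $G$ and $g,b\ge0$, we have the isomorphism \eqref{eq:main} of graded Poisson schemes with hamiltonian $(\Gv)^b$-action. The scheme $W^{g,b}$ is an irreducible normal affine variety of dimension $b\dim G-(b-2)\dim T$. It has symplectic singularities and finitely many symplectic leaves. It is conical if $G$ is semisimple and $2g-2+b>0$.
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:handle} to $\cF=\scA^b$ (for $g=0$ there is nothing to glue), and Theorem~\ref{thm:sing} to $\bN=\fg^{\oplus g}$. Finiteness of the number of leaves follows by \cite{Kal}. The subquotients in \eqref{eq:filt} are $e_\la^{g-1}C_\la^{\otimes b}$. As $\Areg$ is perverse, they live in degrees at least $(2g-2+b)\dim\Gr^\la$. Since $C_0=S$, the last assertion follows.
\end{proof}

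\begin{Corollary}\label{cor:quiver}
For $\Gv=\mathrm{SL}(N)$, the variety $W^{g,b}$ is the Coulomb branch of the quiver with a central vertex of dimension $N$, with $g$ loops at this vertex, and with $b$ legs of dimensions $N-1,\dots,1$. The gauge group is $\mathrm{GL}(V)/\CC^\times$.
\end{Corollary}

\begin{proof}
By \cite[Th.~2.11, \S2(viii)]{BFN}, the coordinate ring of this Coulomb branch is $A(\scA^b\otimes^!\scA_\bN)$ for $G=\mathrm{PGL}(N)$ and $\bN=\mathfrak{gl}(N)^{\oplus g}$. Trivial summands of $\bN$ do not affect $\scA_\bN$.
\end{proof}

\begin{Remark}
Gluing two different surfaces produces no higher homology. Indeed $\sK(\CC[W^{g,b}]\otimes\CC[W^{g',b'}])$ is filtered by direct sums of the complexes in Lemma~\ref{lem:orth}. Reductions by commuting reductive groups can be performed in any order. So the genus zero gluing rule \cite[Prop.~5.20 and Erratum]{BFN} gives $(W^{g,b}\times W^{g',b'})\tslash\Gv=W^{g+g',b+b'-2}$. Thus every surface gives one of the varieties in Theorem~\ref{thm:MT}, in whatever way it is cut into pieces.
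\end{Remark}

\subsection{The complex attached to a handle}
Let $\Phi$ be the version of the derived Satake equivalence used in \cite[\S5(vii)]{BFN}. The cohomology of the equivariant dg-module $\Phi(\cF)$ over $S$ is $A(\Areg\otimes^!\cF)$, compatibly with products, and $\Phi(\scA^2)$ is $\CC[W^3]$ with zero differential \cite[Lemmas~5.12, 5.13, Prop.~5.15]{BFN}. The complex $\scB=\scA^2\tslash\Gv$ of \cite[\S5(x)]{BFN} and its derived version are therefore given by
\[
 \Phi(\scB)=H_0\sK(\CC[W^3])=\CC[W^{1,1}],\qquad \Phi(\scB^{\mathrm{der}})=\sK(\CC[W^3]).
\]

\begin{Theorem}\label{thm:B}
\textup{(1)} For any $G$ there is an isomorphism $\scB\cong\scA_\fg$ in $D_G(\Gr)$. It induces isomorphisms of algebras $A(\scA^b\otimes^!\scB^{\otimes^!g})\cong\CC[W^{g,b}]$ for all $g$, $b$.

\textup{(2)} If $G\neq1$, then $\scB^{\mathrm{der}}$ is not isomorphic to $\scA_\fg$.
\end{Theorem}

Together with Corollary~\ref{cor:quiver}, part (1) gives \cite[Conj.~5.2]{BFN} in the form stated there. We compare the two multiplications only on cohomology and costalks, which is what the conjecture needs. We do not prove that they agree as morphisms $\scB\star\scB\to\scB$.

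\begin{proof}
(1) We first show $\scA_\fg\cong\bigoplus_\la j_{\la*}\CC$; compare \cite[\S8]{Tel2}. View $\zeta_\la$ as a morphism $i_\la^*\scA_{\fg,n}\to\CC$, and average it over $\WW_\la$. It becomes $L_\la$-equivariant, and gives $\scA_{\fg,n}\to j_{\la*}\CC$ by adjunction. This morphism takes the generator $e_\la^{-1}r^\la$ in \eqref{eq:filt} to $1$, so it is an isomorphism after applying $j_\la^!$. Since $j_\mu^!j_{\la*}=0$ for $\mu\ne\la$, we get $\scA_{\fg,n}\cong\bigoplus_{i\le n}j_{\la_i*}\CC$. In particular each $\scA_{\fg,n-1}\to\scA_{\fg,n}$ splits, with the complement $j_{\la_n*}\CC$. The claim follows.

Next we show that $\Phi(j_{\la*}\CC)$ is formal. This is also a case of \cite[\S1.2]{Gin25}. We omit degree shifts and use induction on $\la$. The morphism $\IC^\la\to j_{\la*}\CC$ gives $M_\la\to\Phi(j_{\la*}\CC)$, which is the surjection $M_\la\to C_\la$ on cohomology. Its kernel is a successive extension of modules $C_\kappa\cong\Phi(j_{\kappa*}\CC)$ with $\kappa<\la$. As $\Ext^*(j_{\kappa*}\CC,j_{\la*}\CC)=0$, the morphism factors through a quasi-isomorphism $C_\la\to\Phi(j_{\la*}\CC)$.

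Thus $\Phi(\scA_\fg)$ is formal. Its cohomology is $\CC[W^{1,1}]$ by Theorem~\ref{thm:handle}(2). We get an isomorphism $\scB\cong\scA_\fg$ which is multiplicative on $A(\Areg\otimes^!-)$. Since $\cD_\mu\cD_\nu\ne0$ for all $\mu$, $\nu$, Lemma~\ref{lem:loc} shows that it is multiplicative on $\Gamma(-)$. By the same lemma it gives algebra isomorphisms $A(\scA^b\otimes^!\scB^{\otimes^!g})\cong A(\scA^b\otimes^!\scA_{\fg^{\oplus g}})$. Now apply Theorem~\ref{thm:MT}.

(2) The $\Gv$-invariant part of the cohomology of $\Phi(\scA_\fg)$ is $R^\WW$, which lives in even degrees. For $\Phi(\scB^{\mathrm{der}})$ it is $\Omega_{R^\WW}$ by Theorem~\ref{thm:handle}(1), and the $1$-forms have odd degree.
\end{proof}

\subsection{Genus one}
For $g=1$, Solomon's theorem $\Omega_R^{\WW_\nu}=\Omega_{R_\nu}$ \cite{Sol} simplifies Theorem~\ref{thm:handle}(1) to
\[
 H_\bullet\sK\bigl(A(\scA^2\otimes^!\cF)\bigr)\cong\bigl(\Gamma(\cF)\otimes\Lambda^\bullet\ft^*\bigr)^\WW .
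\]
Take $\cF=\omega_\Gr$. The left hand side is the homology of the derived reduction of $T^*\Gv$ by conjugation, and we get $(\CC[\Tv\times\ft]\otimes\Lambda^\bullet\ft^*)^\WW$. In degree zero this recovers the result of \cite{LNY} mentioned in the Introduction. Taking $\cF=\Areg$, we get
\[
 W^{1,1}\cong\Spec\CC[T^*(\Gv/U)]^\WW .
\]

For $\Gv=\mathrm{SL}(3)$, the variety $W^3$ is the closure of the minimal nilpotent orbit in $\mathfrak e_6$ \cite[\S5(iv)]{BFN}. The Coulomb branch for $g=b=1$ is the closure of the subregular orbit in $\fg_2$ \cite[Prop.~5.6]{BFN}. Corollary~\ref{cor:quiver} thus gives an isomorphism of schemes
\[
 \overline{\mathbb O}_{\min}(\mathfrak e_6)\tslash\mathrm{SL}(3)\cong\overline{\mathbb O}_{\mathrm{subreg}}(\fg_2),
\]
which was left without proof at the end of \cite[\S5(v)]{BFN}.

\subsection{Closed surfaces for $\mathrm{SL}(2)$}
Let $G=\mathrm{PGL}(2)$, $b=0$ and $g\ge2$. Let $\alpha$ be the positive root. The algebra $\bigoplus_\nu e_\nu^{g-1}Ra^\nu$ is generated by $\alpha$, $x=\alpha^{g-1}a$ and $y=(-\alpha)^{g-1}a^{-1}$. The Weyl group exchanges $x$ and $y$, and changes the sign of $\alpha$. The invariants are generated by $u=x+y$, $v=\alpha(x-y)$ and $w=\alpha^2$, with the relation
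\[
 v^2=wu^2+4(-w)^g .
\]
So $W^{g,0}$ is the Kleinian singularity of type $D_{g+1}$, in agreement with \cite{HM}.

\end{document}
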